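\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\sub}[1]{\underline{#1}}
\newcommand{\Tw}{\mathcal{I}(\theta)}
\newcommand{\io}{\iota(\theta)}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Fix}{\mathrm{Fix}(\theta)}

\title{Graphs and the Bruhat order on twisted identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, up to homotopy and iterated suspension, every finite
simplicial complex is an open interval in the Bruhat order on the twisted
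identities of a simply laced Coxeter group. This answers Hultman's
question about the topology of these intervals: the ball--sphere
alternative, known when no odd edge of the Coxeter graph is flipped, gives
way to arbitrary stable homotopy types. Every integer is a value of the
M\"obius function. We also determine, for all Coxeter groups of finite
rank, when the Poincar\'e series is the product of those of the twisted
identities and the fixed subgroup.
\end{abstract}

\maketitle

\section{Introduction}
Let $(W,S)$ be a Coxeter system of finite rank, and let $\theta$ be an
automorphism of $W$ with $\theta^2=\mathrm{id}$ and $\theta(S)=S$. These
data single out the \emph{twisted involutions} and the \emph{twisted
identities},
\[
\Tw=\{w\in W:\theta(w)=w^{-1}\},\qquad
\io=\{\theta(x)^{-1}x : x\in W\}\subseteq\Tw .
\]
Both sets figure in the work of Richardson and Springer \cite{RS} on
symmetric varieties. For instance, the Bruhat order on the twisted
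identities of type $A_{2n-1}$ is the inclusion order on the Borel orbit
closures in $SL_{2n}(\mathbb{C})/Sp_{2n}(\mathbb{C})$.

Write $\Br(X)$ for the Bruhat order restricted to $X\subseteq W$. The known
results on the topology of the three posets are very uniform:
\begin{itemize}
\item The open intervals of $\Br(W)$ are PL spheres, by work of Bj\"orner
and Wachs \cite{BW}.
\item The same is true of $\Br(\Tw)$, as was shown by Hultman \cite{H07}.
\item Call $\{s,\theta(s)\}\subseteq S$ an \emph{odd flip} if $s\theta(s)$
has odd order greater than one. If there is no odd flip, then $\Br(\io)$ is
graded, and each open interval is a PL sphere or is acyclic \cite{H08}.
Abdallah, Hansson and Hultman \cite{AHH} proved that the acyclic ones are
PL balls. In type $A_{2n-1}$, Can, Cherniavsky and Twelbeck \cite{CCT}
found a lexicographic shelling.
\end{itemize}

In the introduction of \cite{H08}, Hultman poses the problem of describing
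the topology of the intervals of $\Br(\io)$ for arbitrary $(W,S)$ and
$\theta$. In that generality he proves a criterion for contractibility and
a suspension formula. He also shows that $\Br(\io)$ fails to be graded in
type $\widetilde{A}_2$ \cite[Example 4.7]{H08}; this example is the closest
precursor of our construction. These results leave room for a theorem
saying that all intervals are contractible or have the homotopy types of
spheres. We prove that, up to suspension, there is no restriction at all.

\begin{theorem}\label{th:main}
For every finite simplicial complex $K$, there are a simply laced Coxeter
system $(W,S)$, an involutive automorphism $\theta$ of it, and a Coxeter
element $c$ such that $c<c^2$ are twisted identities and each of the open
intervals $(c,c^2)$ and $(e,c^2)$ of $\Br(\io)$ is homotopy equivalent to
an iterated suspension of $K$.
\end{theorem}

In particular, the homology of an interval can have any prescribed torsion
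and can be spread over any number of degrees. Behind the theorem lies an
isomorphism of posets: for every graph without isolated vertices, the
lattice of unions of edges is an interval $[c,c^2]$ of this kind.

Section \ref{se:prel} collects notation and the facts that we need about
twisted involutions. Theorem \ref{th:main} is proved in Section
\ref{se:graphs}. In Section \ref{se:enum} we compute M\"obius functions.
There we also settle a second question from \cite{H08}, on the
factorisation of Poincar\'e series, by a short deduction from a recent
theorem of de Man \cite{dM}. Section \ref{se:further} says what remains
open.

\section{Preliminaries}\label{se:prel}

\subsection{Posets and complexes}
Topological statements about a finite poset refer to its order complex,
whose faces are the chains. All simplicial complexes contain the empty
face, and the complex $\{\emptyset\}$ is the sphere of dimension $-1$. We
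write $\simeq$ for homotopy equivalence, $*$ for the join and $\Sigma$ for
suspension. The join of $K$ with a sphere of dimension $k-1$ is
$\Sigma^kK$.

We use two standard facts, for which we refer to \cite{Bj}. First, if $f$
is an order-preserving map from a finite poset to itself with $f(x)\le x$
for all $x$, then the poset is homotopy equivalent to the image of $f$.
Second, for $x<y$, the value $\mu(x,y)$ of the M\"obius function is the
reduced Euler characteristic of the open interval $(x,y)$.

\subsection{Coxeter groups}
Our reference for Coxeter groups is \cite{BB}. The identity element of $W$
is $e$, the length function is $\ell$, and $m(s,s')$ is the order of $ss'$.
The system $(W,S)$ is \emph{simply laced} if $m(s,s')\le3$ for all
$s,s'\in S$. A \emph{Coxeter element} is a product of all the generators,
each taken once. We call $s\in S$ an \emph{ascent} of $w$ if
$\ell(ws)>\ell(w)$, and a \emph{descent} otherwise. Given a reduced word
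for $w$, we have $u\le w$ in the Bruhat order precisely when some subword
is a reduced word for $u$.

In the geometric representation, $W$ acts on a real vector space with basis
$\{\alpha_s:s\in S\}$. In the simply laced case, $s$ negates $\alpha_s$,
fixes $\alpha_{s'}$ if $m(s,s')=2$, and sends $\alpha_{s'}$ to
$\alpha_{s'}+\alpha_s$ if $m(s,s')=3$. The nonzero coordinates of a root
$w(\alpha_s)$ all have the same sign, and they are positive exactly when
$s$ is an ascent of $w$. Moreover, $ws=s'w$ if and only if
$w(\alpha_s)=\pm\alpha_{s'}$.

\subsection{Twisted involutions}
Following \cite{H07}, take a symbol $\sub{s}$ for each $s\in S$ and let it
act on $\Tw$ from the right by
\[
w\sub{s}=
\begin{cases}
ws&\text{if }\theta(s)ws=w,\\
\theta(s)ws&\text{otherwise.}
\end{cases}
\]
We call the step from $w$ to $w\sub{s}$ \emph{short} in the first case and
\emph{long} in the second. Every twisted involution $w$ is obtained from
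$e$ by applying a word in these symbols. Such a word is an
\emph{$\sub{S}$-expression} for $w$. The shortest ones are \emph{reduced},
and their length is the \emph{rank} $\rho(w)$.

\begin{proposition}[{\cite[Lemmas 3.4 and 3.8]{H07}}]\label{pr:step}
If $s$ is an ascent of $w\in\Tw$, then $\rho(w\sub{s})=\rho(w)+1$. In this
case $\ell(w\sub{s})-\ell(w)$ is $1$ for a short step and $2$ for a long
step. \qed
\end{proposition}

\begin{proposition}[{\cite[Proposition 2.5 and the subsequent
discussion]{H08}}]\label{pr:identity}
Fix a reduced $\sub{S}$-expression for $w\in\Tw$. Then $w\in\io$ if and
only if all its steps are long, that is, if and only if $\ell(w)=2\rho(w)$.
\qed
\end{proposition}

\begin{proposition}[{\bf Subword property}, {\cite[Theorem 2.8]{H08}}]
\label{pr:subword}
Fix a reduced $\sub{S}$-expression for $v\in\Tw$. An element $u\in\Tw$
satisfies $u\le v$ if and only if some subword is an $\sub{S}$-expression
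for $u$. \qed
\end{proposition}

\begin{proposition}[{\bf Suspension formula}, {\cite[Theorem 4.9]{H08}}]
\label{pr:susp}
Let $u<v$ be twisted identities, and let $s$ be an ascent of $u$ and a
descent of $v$. If the step from $u$ to $u\sub{s}$ is long and
$u\sub{s}\ne v$, then $(u,v)\simeq\Sigma(u\sub{s},v)$, both intervals being
taken in $\Br(\io)$. \qed
\end{proposition}

None of these statements involves any assumption about odd flips.

\section{Twisted identities and graphs}\label{se:graphs}
Throughout this section, $G$ is a simple graph without isolated vertices on
the vertex set $V=\{1,\dots,n\}$, where $n\ge2$. The set consisting of a
vertex $j$ and its neighbours is denoted by $N[j]$. For $A\subseteq V$, let
\[
A_0=\{j\in A: A\cap N[j]=\{j\}\}
\]
be the set of isolated vertices of the subgraph induced by $A$.

\begin{definition}
Let $L(G)$ be the family of all $A\subseteq V$ with $A_0=\emptyset$,
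ordered by inclusion, and put
$\overline{L}(G)=L(G)\setminus\{\emptyset,V\}$.
\end{definition}

The members of $L(G)$ are the unions of edges. Thus $L(G)$ is the
lcm-lattice, in the sense of Gasharov, Peeva and Welker \cite{GPW}, of the
edge ideal of $G$.

\begin{definition}
Let $W_G$ be the Coxeter group with generators
$s_1,\dots,s_n,t_1,\dots,t_n$, where $m(s_j,t_i)=3$ if $i\in N[j]$, and all
other pairs of generators commute. Let $\theta$ interchange $s_i$ and $t_i$
for every $i\in V$.
\end{definition}

The relation $i\in N[j]$ is symmetric, so $\theta$ is an automorphism. Each
pair $\{s_i,t_i\}$ is an odd flip. For $A\subseteq V$ we write
\[
s_A=\prod_{i\in A}s_i,\qquad t_A=\prod_{i\in A}t_i,
\]
the factors in each product commuting with one another. The Coxeter element
in Theorem \ref{th:main} will be $c=t_Vs_V$.

\subsection{Proof of Theorem \ref{th:main}}
The argument has three parts. Proposition \ref{pr:boolean} shows that the
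twisted involutions between $c$ and $c^2$ form a Boolean lattice. Theorem
\ref{th:lattice} identifies the twisted identities among them with $L(G)$.
Finally, Proposition \ref{pr:universal} supplies, for a given complex $K$,
a graph such that $\overline{L}(G)$ is an iterated suspension of $K$ up to
homotopy.

For $A,B\subseteq V$, let $E(A,B)$ be the word which lists first the
symbols $\sub{t}_i$, $i\in A$, and then the symbols $\sub{s}_j$, $j\in B$,
both by increasing index. Let $z(A,B)\in\Tw$ be the element that it
represents.

\begin{lemma}\label{le:words}
Let $A,B\subseteq V$.
\begin{enumerate}
\item The expression $E(A,B)$ is reduced. Its short steps are those given
by the symbols $\sub{s}_j$ with $j\in A_0\cap B$.
\item We have
\begin{equation}\label{eq:word}
z(A,B)=t_{B\setminus A_0}\,s_A\,t_A\,s_B,
\end{equation}
and the right hand side, written out in the generators, is a reduced word.
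\end{enumerate}
\end{lemma}

\begin{proof}
A product of distinct generators is reduced. Hence, for $i\notin A$, the
generator $t_i$ is an ascent of $s_At_A$, and $\sub{t}_i$ takes $s_At_A$ to
$s_{A\cup\{i\}}t_{A\cup\{i\}}$ by a long step. This proves the lemma for
$B=\emptyset$.

We continue by induction on $|B|$. Suppose that the lemma holds for
$w=z(A,B)$, and let $j\in V$ be larger than all elements of $B$. Write
$\alpha_i$ and $\beta_i$ for the simple roots of $s_i$ and $t_i$,
respectively. The element $s_B$ fixes $\alpha_j$, and
$t_A(\alpha_j)=\alpha_j+\sum_{i\in A\cap N[j]}\beta_i$. Therefore
\begin{equation}\label{eq:root}
s_At_As_B(\alpha_j)=\varepsilon\alpha_j+
\sum_{i\in A\cap N[j]}\Bigl(\beta_i+\sum_{k\in A\cap N[i]}\alpha_k\Bigr),
\end{equation}
where $\varepsilon=-1$ if $j\in A$ and $\varepsilon=1$ otherwise. We obtain
$w(\alpha_j)$ by applying $t_{B\setminus A_0}$ to this vector, which
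changes none of the coefficients of $\alpha_1,\dots,\alpha_n$.

{\bf Case 1, $j\notin A_0$.} If $j\notin A$, the coefficient of $\alpha_j$
in \eqref{eq:root} is $1$. If $j\in A$, then $j$ has a neighbour $i\in A$,
and the coefficient of $\alpha_i$ is positive. Either way, $w(\alpha_j)$ is
a positive root different from $\beta_j$. So $s_j$ is an ascent of $w$ and
$ws_j\ne t_jw$. The step is long, and $w\sub{s}_j=t_jws_j$.

{\bf Case 2, $j\in A_0$.} Now $A\cap N[j]=\{j\}$, and \eqref{eq:root}
equals $-\alpha_j+\beta_j+\alpha_j=\beta_j$. Since $j\notin B$, this root
is fixed by $t_{B\setminus A_0}$. So $s_j$ is an ascent of $w$ and
$ws_j=t_jw$. The step is short, and $w\sub{s}_j=ws_j$.

In both cases \eqref{eq:word} holds for $B\cup\{j\}$. By Proposition
\ref{pr:step}, the rank has grown by one, and the length has grown by the
number of generators added to \eqref{eq:word}. Both expressions thus remain
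reduced.
\end{proof}

Put $z_A=z(A,V)$. As $G$ has no isolated vertices, \eqref{eq:word} gives
$z_\emptyset=c$ and $z_V=c^2$.

For ordinary involutions, Hultman and Vorwerk \cite{HV} obtain Boolean
lattices by applying the subword property to an $\sub{S}$-expression
without repeated letters. We apply that technique to $E(V,V)$. In the
twisted setting, the generators occurring in an element do not tell
$\sub{s}_j$ from $\sub{t}_j$, so we also keep track of their order.

\begin{proposition}[\bf A Boolean interval]\label{pr:boolean}
The map $A\mapsto z_A$ is an isomorphism from the lattice of subsets of $V$
onto the interval $[c,c^2]$ of $\Br(\Tw)$.
\end{proposition}

\begin{proof}
If $A\subseteq A'$, then $z_A\le z_{A'}$ by Lemma \ref{le:words} and the
subword property. In particular, every $z_A$ lies in $[c,c^2]$.

Since $s_j$ and $t_j$ do not commute, each of $s_jt_j$ and $t_js_j$ has
only one reduced word. Looking for these two words inside the reduced word
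\eqref{eq:word}, we find that
\begin{equation}\label{eq:detect}
s_jt_j\le z(A,B)\iff j\in A,\qquad
t_js_j\le z(A,B)\iff j\in B.
\end{equation}
Indeed, $s_j$ can precede $t_j$ only within the middle part $s_At_A$, and
it does so exactly when $j\in A$. A letter $s_j$ which follows $t_j$ must
belong to $s_B$. Conversely, if $j\in B$, then $t_j$ occurs in
$t_{B\setminus A_0}$ or in $t_A$, because $A_0\subseteq A$.

The first equivalence in \eqref{eq:detect} shows that $z_A\le z_{A'}$
implies $A\subseteq A'$. It remains to prove surjectivity. Let $z\in\Tw$
satisfy $c\le z\le c^2$. The subword property gives $z=z(A,B)$ for some $A$
and $B$. We have $t_js_j\le c\le z$ for all $j$, so the second equivalence
forces $B=V$.
\end{proof}

\begin{theorem}\label{th:lattice}
The elements $c$ and $c^2$ of $W_G$ are twisted identities, and the
interval $[c,c^2]$ of $\Br(\io)$ is isomorphic to $L(G)$. Moreover, the
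open interval $(e,c^2)$ of $\Br(\io)$ is homotopy equivalent to
$\Sigma^n\overline{L}(G)$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:words} and Proposition \ref{pr:identity}, we have
$z_A\in\io$ if and only if $A_0=\emptyset$. Together with Proposition
\ref{pr:boolean}, this proves the first sentence.

For $0\le j\le n$, let $u_j=z(\emptyset,\{1,\dots,j\})$. Then
$e=u_0<u_1<\dots<u_n=c$ are twisted identities, and
$u_j=u_{j-1}\sub{s}_j$ arises by a long step from an ascent. Every $s_j$ is
a descent of $c^2$, since the word $t_Vs_Vt_Vs_V$ is reduced and the
factors of $s_V$ commute. Applying Proposition \ref{pr:susp} $n$ times, we
get $(e,c^2)\simeq\Sigma^n(c,c^2)$.
\end{proof}

\begin{example}
If $G$ is a triangle, the Coxeter graph of $W_G$ is the complete bipartite
graph $K_{3,3}$. The open interval $(c,c^2)$ of $\Br(\io)$ is an antichain
with three elements, one for each edge of $G$. It is neither contractible
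nor homotopy equivalent to a sphere.
\end{example}

We next replace $\overline{L}(G)$ by a simplicial complex on $V$. Let
\[
D(G)=\{F\subseteq V: V\setminus F\text{ contains an edge of }G\}.
\]
This is the Alexander dual of the complex of independent sets of $G$. The
following lemma is a familiar fact about lcm-lattices.

\begin{lemma}\label{le:dual}
We have $\overline{L}(G)\simeq D(G)$.
\end{lemma}

\begin{proof}
Let $R$ be the poset of proper subsets of $V$ which contain an edge.
Complementation identifies $R$ with the dual of the poset of nonempty faces
of $D(G)$, so $R\simeq D(G)$. The set $A\setminus A_0$ is the union of the
edges contained in $A$. Hence $A\mapsto A\setminus A_0$ is an
order-preserving map $R\to R$ which sends each set to a subset of itself.
Its image is $\overline{L}(G)$.
\end{proof}

To encode a complex, we use a bipartite incidence graph. This device is
known from the study of independence complexes; see Nagel and Reiner
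\cite{NR}. We need homotopy information on the Alexander dual side, so we
give a direct proof.

\begin{proposition}[\bf Encoding a complex]\label{pr:universal}
Let $Q$ be a nonempty finite set, let $P$ be a family of nonempty subsets
of $Q$ whose union is $Q$, and put
\[
K=\{F\subseteq Q: F\text{ contains no member of }P\}.
\]
Let $G$ be the bipartite graph on $P\sqcup Q$ in which $p\in P$ is adjacent
to $q\in Q$ when $q\in p$. Then $G$ has no isolated vertices, and
$D(G)\simeq\Sigma^{|P|-1}K$.
\end{proposition}

\begin{proof}
The first assertion is clear from the assumptions on $P$. Write subsets of
$P\sqcup Q$ as pairs $(X,F)$, where $X\subseteq P$ and $F\subseteq Q$. Then
\begin{equation}\label{eq:faces}
(X,F)\in D(G)\iff p\not\subseteq F\text{ for some }p\in P\setminus X.
\end{equation}
If $F\in K$, the condition just says that $X\ne P$. The faces with $F\in K$
therefore form the subcomplex $\partial P*K$, where $\partial P$ is the
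complex of proper subsets of $P$. As $\partial P$ is a sphere of dimension
$|P|-2$, it is enough to collapse $D(G)$ onto $\partial P*K$.

For every $F\subseteq Q$ with $F\notin K$, choose $p_F\in P$ with
$p_F\subseteq F$. By \eqref{eq:faces}, whether $(X,F)$ is a face does not
depend on whether $p_F$ belongs to $X$. Thus the faces outside
$\partial P*K$ are partitioned into pairs
\[
(X,F)\subset(X\cup\{p_F\},F),\qquad p_F\notin X.
\]
Remove these pairs by decreasing $|F|$ and, for fixed $F$, by decreasing
$|X|$. Consider the moment when the displayed pair is due. A face $(X',F')$
with $F'\supsetneq F$ has $F'\notin K$, so it is already gone. So is every
face $(X',F)$ with $X'\setminus\{p_F\}\supsetneq X$. Hence
$(X\cup\{p_F\},F)$ is the only remaining face which properly contains the
nonempty face $(X,F)$. Each removal is therefore an elementary collapse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
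Given $K$, let $Q$ consist of its vertices and one additional point, and
let $P$ be the family of all subsets of $Q$ which are not faces of $K$.
Then $\emptyset\notin P$ and $Q\in P$, so Proposition \ref{pr:universal}
applies. For the resulting graph $G$, Theorem \ref{th:lattice} and Lemma
\ref{le:dual} give
\[
(c,c^2)\simeq\Sigma^{|P|-1}K,\qquad
(e,c^2)\simeq\Sigma^{2|P|+|Q|-1}K
\]
in the Bruhat order on the twisted identities of $W_G$.
\end{proof}

\begin{example}
Smaller families $P$ will often do. The six-vertex triangulation of the
real projective plane has ten minimal non-faces, and they cover all six
vertices. Taking them for $P$, we obtain a simply laced Coxeter group of
rank $32$ in which $(c,c^2)\simeq\Sigma^9\mathbb{RP}^2$. The only nonzero
reduced integral homology group of this interval is
$\widetilde{H}_{10}\cong\mathbb{Z}/2\mathbb{Z}$.
\end{example}

\section{Enumeration}\label{se:enum}

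\subsection{The M\"obius function}
In the absence of odd flips, the M\"obius function $\mu$ of $\Br(\io)$
takes only the values $0$, $1$ and $-1$, by \cite[Theorem 4.12]{H08}. In
the groups $W_G$, it counts independent sets with signs.

\begin{proposition}\label{pr:mobius}
Let $G$ be a graph on $n\ge2$ vertices, none of them isolated. In the
Bruhat order on the twisted identities of $W_G$,
\[
\mu(e,c^2)=(-1)^n\mu(c,c^2)=\sum_{I}(-1)^{|I|},
\]
where $I$ runs through the independent sets of $G$, including the empty
set.
\end{proposition}

\begin{proof}
Suspension changes the sign of the reduced Euler characteristic, so the
first equality follows from Theorem \ref{th:lattice}. The non-faces of
$D(G)$ are the complements of the independent sets. Since the sum of
$(-1)^{|F|}$ over all $F\subseteq V$ vanishes, Lemma \ref{le:dual} yields
\[
\mu(c,c^2)=-\sum_{F\in D(G)}(-1)^{|F|}
=\sum_{F\notin D(G)}(-1)^{|F|}=\sum_I(-1)^{n-|I|}.\qedhere
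\]
\end{proof}

\begin{corollary}
Every integer equals $\mu(e,v)$ for some twisted identity $v$ in a simply
laced Coxeter group.
\end{corollary}

\begin{proof}
For the complete graph on $n\ge2$ vertices, the sum in Proposition
\ref{pr:mobius} is $1-n$. Adding a disjoint edge changes its sign. For the
path on four vertices, the sum is $1-4+3=0$.
\end{proof}

\subsection{Poincar\'e series}
Now let $(W,S)$ and $\theta$ be arbitrary again. The subgroup $\Fix$ of
fixed elements is a Coxeter group \cite{Mu,St}. Its generators are the
longest elements of the finite groups among the
$\langle s,\theta(s)\rangle$, $s\in S$. Let $\ell_F$ be the length function
of $\Fix$ with respect to these generators, and define
\[
W(q)=\sum_{w\in W}q^{\ell(w)},\qquad
\iota(q)=\sum_{w\in\io}q^{\rho(w)},\qquad
F(q)=\sum_{w\in\Fix}q^{\ell_F(w)}.
\]
The twisted identities are in bijection with the cosets of $\Fix$ in $W$,
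so one may ask whether $W(q)=\iota(q)F(q)$. Hultman \cite[Section 5]{H08}
gave a necessary condition, proved that it suffices for finite groups, and
left the infinite case open.

For a $\theta$-stable subset $I\subseteq S$, let $r(I)$ be the number of
$\theta$-orbits in $I$. We write $W_I(q)$, $\iota_I(q)$ and $F_I(q)$ for
the three series attached to the parabolic subgroup $W_I$. By Proposition
\ref{pr:identity}, the twisted identities of $W_I$ are the elements of
$\io\cap W_I$, and their lengths are twice their ranks. Applied to the
twisted conjugacy class $\io$, with $q^2$ replaced by $q$, de Man's theorem
thus reads as follows.

\begin{proposition}[{\cite[Theorem 1.1]{dM}}]\label{pr:deman}
Summing over the $\theta$-stable subsets $I\subseteq S$, we have
\[
\sum_I(-1)^{r(I)}\frac{\iota_I(q)}{W_I(q)}=
\begin{cases}
0&\text{if $W$ is infinite,}\\
q^N\iota(q^{-1})/W(q)&\text{if $W$ is finite,}
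\end{cases}
\]
where $N$ is the degree of $W(q)$ in the finite case. \qed
\end{proposition}

The new part of the next theorem is the sufficiency for infinite groups. We
include the other parts for completeness.

\begin{theorem}\label{th:poincare}
We have $W(q)=\iota(q)F(q)$ if and only if
$m(s,\theta(s))\in\{1,2,\infty\}$ for all $s\in S$.
\end{theorem}

\begin{proof}
``$\Rightarrow$''. Compare the coefficients of $q$. An orbit
$\{s,\theta(s)\}$ contributes its cardinality to the coefficient in $W(q)$.
With $m=m(s,\theta(s))$, its contributions to $\iota(q)$ and $F(q)$ are $0$
and $1$ if $m=1$, they are $1$ and $1$ if $m=2$, and they are $2$ and $0$
if $m=\infty$. For all other $m$ they are $2$ and $1$, which is one too
many.

``$\Leftarrow$''. We first claim that
\begin{equation}\label{eq:fix}
\sum_I\frac{(-1)^{r(I)}}{F_I(q)}=
\begin{cases}
0&\text{if $W$ is infinite,}\\
q^M/F(q)&\text{if $W$ is finite,}
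\end{cases}
\end{equation}
where $M$ is the degree of $F(q)$ in the finite case. If some orbit has
$m=\infty$, then $W$ is infinite. Adding this orbit to $I$, or removing it,
does not change $F_I(q)$, so the terms cancel in pairs. If there is no such
orbit, the $F_I(q)$ are the Poincar\'e series of the standard parabolic
subgroups of $\Fix$. Then \eqref{eq:fix} is the usual recurrence
\cite[Section 7.1]{BB} for this group, once we know that $W$ is finite
whenever $\Fix$ is. To see that, take $w\in\Fix$ with $\ell(w)$ maximal. If
$s$ were an ascent of $w$, so would be $\theta(s)$, and multiplication by
the longest element of $\langle s,\theta(s)\rangle$ would give a longer
element of $\Fix$. Hence $w$ has no ascent, and $W$ is finite.

We now use induction on $|S|$, the case $S=\emptyset$ being trivial. We may
assume that $\iota_I(q)/W_I(q)=1/F_I(q)$ for $I\ne S$. If $W$ is infinite,
comparing Proposition \ref{pr:deman} with \eqref{eq:fix} gives the same
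identity for $I=S$.

Suppose that $W$ is finite, and put $H(q)=\iota(q)-W(q)/F(q)$. The
polynomials $W(q)$ and $F(q)$ are palindromic, so the same comparison gives
\begin{equation}\label{eq:H}
(-1)^{r(S)}H(q)=q^NH(q^{-1}).
\end{equation}
Since $\theta$ flips no edge, $(W,\Fix)$ is a product of pairs of the types
$(X,X)$, $(X\times X,X)$, $(A_{2k-1},B_k)$, $(D_{k+1},B_k)$ and
$(E_6,F_4)$. In each pair, the degrees of the second group are among those
of the first. Hence $W(q)/F(q)$ is a polynomial, of degree $N-M$. The
longest element of $W$ lies in $\Fix$, whose generators have length at most
two, so $N\le2M$. The degree of $\iota(q)$ is also at most $N/2$. Thus $H$
is a polynomial of degree at most $N/2$, and by \eqref{eq:H} it has no term
of smaller degree. Finally $H(1)=|\io|-|W|/|\Fix|=0$, so $H=0$.
\end{proof}

\section{Gradedness and suspensions}\label{se:further}
Theorem \ref{th:main} determines the possible homotopy types of intervals
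only up to suspension. It also leaves untouched the other problem in the
introduction of \cite{H08}, that of classifying the systems for which
$\Br(\io)$ is graded.

The two matters may be related. In our examples, gradedness fails only
slightly. If $A\subsetneq A'$ in $L(G)$, then $A'$ contains an edge which
is not contained in $A$, and the union of $A$ with this edge lies in
$L(G)$. So the rank $\rho$ grows by at most two along every cover relation
of $[c,c^2]$, and every maximal chain has length at least $n/2$. We do not
know whether this reflects a general phenomenon.

\begin{problem}\label{pb:connected}
Let $u<v$ be twisted identities in an arbitrary Coxeter group, and put
$r=\rho(v)-\rho(u)$. Is the open interval $(u,v)$ of $\Br(\io)$ always
$(\lceil r/2\rceil-3)$-connected? In particular, is it nonempty whenever
$r\ge3$?
\end{problem}

Such a bound could not be improved for even $r$. If $G$ consists of $k$
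disjoint edges, then $L(G)$ is a Boolean lattice of rank $k$, so $(c,c^2)$
is a sphere of dimension $k-2$ with $r=2k$.

\begin{thebibliography}{99}

\bibitem{AHH} N. Abdallah, M. Hansson and A. Hultman, Topology of posets
with special partial matchings, \emph{Adv. Math.} {\bf 348} (2019),
255--276.

\bibitem{Bj} A. Bj\"orner, Topological methods, in \emph{Handbook of
Combinatorics}, Elsevier, Amsterdam, 1995, 1819--1872.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter
Groups}, Graduate Texts in Mathematics 231, Springer, New York, 2005.

\bibitem{BW} A. Bj\"orner and M. Wachs, Bruhat order of Coxeter groups and
shellability, \emph{Adv. Math.} {\bf 43} (1982), 87--100.

\bibitem{CCT} M. B. Can, Y. Cherniavsky and T. Twelbeck, Lexicographic
shellability of the Bruhat--Chevalley order on fixed-point-free
involutions, \emph{Israel J. Math.} {\bf 207} (2015), 281--299.

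\bibitem{GPW} V. Gasharov, I. Peeva and V. Welker, The lcm-lattice in
monomial resolutions, \emph{Math. Res. Lett.} {\bf 6} (1999), 521--532.

\bibitem{H07} A. Hultman, The combinatorics of twisted involutions in
Coxeter groups, \emph{Trans. Amer. Math. Soc.} {\bf 359} (2007),
2787--2798.

\bibitem{H08} A. Hultman, Twisted identities in Coxeter groups,
\emph{J. Algebraic Combin.} {\bf 28} (2008), 313--332.

\bibitem{HV} A. Hultman and K. Vorwerk, Pattern avoidance and Boolean
elements in the Bruhat order on involutions, \emph{J. Algebraic Combin.}
{\bf 30} (2009), 87--102.

\bibitem{dM} R. de Man, Length-generating functions for twisted involutions
of Coxeter groups, preprint, 2026, arXiv:2609.08000.

\bibitem{Mu} B. M\"uhlherr, Coxeter groups in Coxeter groups, in
\emph{Finite Geometry and Combinatorics}, London Math. Soc. Lecture Note
Ser. 191, Cambridge University Press, 1993, 277--287.

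\bibitem{NR} U. Nagel and V. Reiner, Betti numbers of monomial ideals and
shifted skew shapes, \emph{Electron. J. Combin.} {\bf 16}(2) (2009), R3.

\bibitem{RS} R. W. Richardson and T. A. Springer, The Bruhat order on
symmetric varieties, \emph{Geom. Dedicata} {\bf 35} (1990), 389--436.

\bibitem{St} R. Steinberg, Endomorphisms of linear algebraic groups,
\emph{Mem. Amer. Math. Soc.} {\bf 80} (1968).

\end{thebibliography}

\end{document}
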